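\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

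\title{K\"ahler subgroups of hyperbolic groups and finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\geq 3$ we construct K\"ahler groups of type $\FF_{r-1}$ but not $\FF_r$ that are subgroups of hyperbolic groups. They come from the fibres of Lefschetz pencils over elliptic curves on compact ball quotients of dimension $r$. For $k\le 2n-4$ we also determine exactly when a cocompact congruence lattice of the simplest type in $\PU(n,1)$ has a congruence subgroup that maps onto $\ZZ^k$ with K\"ahler kernel.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{K\"ahler} if it is isomorphic to the fundamental group of a compact K\"ahler manifold, and \emph{projective} if the manifold can be chosen to be a projective variety. Serre's problem of describing these groups is made harder by a shortage of examples; see \cite{ABCKT} for background. The purpose of this paper is to show that K\"ahler groups without finite classifying spaces occur inside hyperbolic groups.

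Recall that type $\FF_r$ means having a classifying space with finitely many cells in each dimension up to $r$. It implies the homological property $\FP_r(\QQ)$. Every K\"ahler group is of type $\FF_2$. Dimca, Papadima and Suciu \cite{DPS} found K\"ahler groups of type $\FF_{r-1}$ but not $\FF_r$, for all $r\ge3$, by mapping a product of curves onto an elliptic curve. Further subgroups of products of surface groups were obtained in \cite{BMP,Llo1,Llo2}. Bridson and Llosa Isenrich \cite[Theorem 1.1]{BL} replaced the curves by Kodaira fibrations, and so produced examples that do not virtually embed in a product of surface groups. Nicol\'as and Py \cite{NP} did the same with products of Cartwright--Steger surfaces, and Llosa Isenrich and Py \cite{LP2} used fibre products of Livn\'e surfaces with curves. All of these constructions start from a direct product, and to our knowledge every previously known K\"ahler group that is not of type $\FF_\infty$ contains $\ZZ^2$.

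Subgroups of hyperbolic groups contain no $\ZZ^2$, and it is difficult to make them fail $\FF_r$ while satisfying $\FF_{r-1}$. This was done by Brady \cite{Bra} for $r=3$, by Llosa Isenrich, Martelli and Py \cite{LMP} for $r=4$, and by Llosa Isenrich and Py \cite{LP1,LP2} for all $r$. The last examples are kernels of maps from complex hyperbolic lattices onto $\ZZ$ or $\ZZ^2$. The holomorphic $1$-forms behind them need not have compact leaves, so that construction does not yield K\"ahler groups; see the discussion in \cite[\S5.2]{LP2}. We obtain both properties at once, for every possible $r$.

\begin{theorem}\label{t:main}
Let $r\geq3$. There is a compact quotient $X$ of the complex ball $\BB^r$, and a holomorphic surjection $f$ from $X$ to an elliptic curve $E$ with non-degenerate critical points and connected generic fibre $H$, such that:
\begin{enumerate}
\item the sequence $1\to\pi_1H\to\pi_1X\to\pi_1E\to1$ is exact, so $\pi_1H$ is a subgroup of a torsion-free hyperbolic group;
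\item $\pi_1H$ is a projective group of type $\FF_{r-1}$ that is not of type $\FP_r(\QQ)$, and hence not of type $\FF_r$;
\item $\pi_1H$ does not virtually embed in a direct product of fundamental groups of closed aspherical manifolds of real dimension at most $4$.
\end{enumerate}
For each $r$, the groups $\pi_1H$ that arise fall into infinitely many commensurability classes.
\end{theorem}

The manifolds in (3) include hyperbolic surfaces, Kodaira fibrations and two-dimensional ball quotients.

Our manifolds $X$ are arithmetic \emph{of the simplest type}, which means the following. Let $L\subset\C$ be a CM field whose maximal real subfield $L^+$ is not $\QQ$. Let $(V,h)$ be a Hermitian space over $L$ that has signature $(n,1)$ at the given real place of $L^+$ and is positive definite at the others. Each torsion-free arithmetic subgroup $\G<\SU(V,h)$ is then a cocompact lattice in $\PU(n,1)$, and $X_\G=\G\backslash\BB^n$ is a projective manifold. This notation is fixed throughout.

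One would like to know whether all of these commensurability classes give rise to such K\"ahler groups. For congruence subgroups the answer depends on the field. A \emph{CM type} $\Phi$ of $L$ is a choice of one embedding $L\to\C$ from each conjugate pair. Its \emph{reflex field} $L_\Phi$ is the fixed field of the stabiliser of $\Phi$ in $\Aut(\C)$.

\begin{theorem}\label{t:class}
Let $n\ge3$, let $\G<\SU(V,h)$ be a torsion-free congruence subgroup, and let $1\le k\le 2n-4$. The following are equivalent:
\begin{enumerate}
\item some congruence subgroup of $\G$ maps onto $\ZZ^k$ with K\"ahler kernel;
\item some congruence subgroup of $\G$ maps onto $\ZZ^k$ with a kernel that is projective and of type $\FF_{n-1}$, but not of type $\FP_n(\QQ)$;
\item $k$ is a sum of degrees $[L_\Phi:\QQ]$ of reflex fields of $L$, with repetitions allowed.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:fields}
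For $k=2$ these conditions hold if and only if $L$ contains an imaginary quadratic field. For an arbitrary $L$ of degree $2d$, if $n\geq 2^{d-1}+2$ then every arithmetic subgroup of $\SU(V,h)$ contains a K\"ahler group of type $\FF_{n-1}$ but not $\FF_n$.
\end{corollary}

Theorem \ref{t:class} does not address non-congruence subgroups or ranks $k>2n-4$, and we do not know what happens in those cases.

The proof of Theorem \ref{t:main} has two main steps. The first is to find a non-constant map from a ball quotient to an elliptic curve. We take a holomorphic $1$-form of the kind introduced by Kazhdan \cite{Kaz} and Shimura \cite{Shi}, on a larger non-compact ball quotient, and show that it has a non-zero period at a cusp. The second step is to add Hecke translates of the resulting map, using the group law of the curve, until the critical points become non-degenerate. This adapts Eyssidieux's proof that Albanese maps of arithmetic ball quotients are virtually immersions \cite{Eys}. For Theorem \ref{t:class} we also use Liu's description of these Albanese varieties \cite{Liu}, which extends work of Murty and Ramakrishnan \cite{MR}. Liu's theorem could replace the first step, but our proof of Theorem \ref{t:main} is independent of it.

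Section 2 contains a Lefschetz theorem for suitably non-degenerate maps to complex tori. In Section 3 we produce such maps on arithmetic ball quotients, and in Section 4 we construct the maps to elliptic curves. The K\"ahler groups are assembled in Section 5, where Theorem \ref{t:class} is proved. Section 6 deals with direct products and commensurability, and completes the proof of Theorem \ref{t:main}.

\section{Exact sequences from maps to complex tori}

Let $X$ be a compact connected complex manifold of dimension $n$, and let $A$ be a complex torus of dimension $g\ge1$ with universal cover $\widetilde A$. We identify the dual space $\widetilde A^*$ with the space of holomorphic $1$-forms on $A$.

\begin{definition}
A holomorphic map $f:X\to A$ is \emph{non-degenerate} if
\begin{itemize}
\item[(N1)] the section $(x,\xi)\mapsto(f^*\xi)_x$ of the pull-back of $T^*X$ to $X\times(\widetilde A^*\smallsetminus\{0\})$ is transverse to the zero section; and
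\item[(N2)] for every $\xi\neq0$, the form $f^*\xi$ has finitely many zeros.
\end{itemize}
\end{definition}

When $g=1$, condition (N1) says that the critical points of $f$ are non-degenerate, and (N2) follows from it. In that case the next result is contained in \cite[Theorem C]{DPS} and \cite{NP}. For $g>1$ a version under different hypotheses is in \cite{Llo2}. Our proof uses a distance function, in the manner of Andreotti and Frankel.

\begin{proposition}\label{p:lef}
Suppose that $n\geq g+2$ and that $f:X\to A$ satisfies {\rm(N1)}. Then $f$ is surjective and $f_*\pi_1X$ has finite index in $\pi_1A$. Replace $A$ by the corresponding finite cover, and let $\widehat X\to X$ be the cover with group $\ker f_*$. Then the generic fibre $H$ of $f$ is connected, and up to homotopy $\widehat X$ is obtained from $H$ by attaching cells of dimensions between $n-g+1$ and $n$. In particular, there is an exact sequence
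\[
1\to\pi_1H\to\pi_1X\overset{f_*}\longrightarrow\pi_1A\to1 .
\]
\end{proposition}

\begin{proof}
To begin with, let $\widehat X=X\times_A\widetilde A$, which may be disconnected. Identify $\widetilde A$ with $\C^g$ and let $\widehat f:\widehat X\to\C^g$ be the projection, a proper map. For $p\in\C^g$ put $\rho_p=|\widehat f-p|^2$. Then
\[
(\partial\rho_p)_x=(\widehat f^*\xi)_x,\qquad\text{where }\ \xi=\xi(x,p)=\sum_j\overline{(\widehat f_j(x)-p_j)}\,dz_j .
\]
The map $(x,p)\mapsto(x,\xi(x,p))$ is a diffeomorphism from $\{\widehat f(x)\neq p\}$ to $\widehat X\times(\widetilde A^*\smallsetminus\{0\})$. So (N1) and the parametric transversality theorem show that, for almost every $p$, all critical points of $\rho_p$ outside $H=\widehat f^{-1}(p)$ are non-degenerate. Fix such a $p$ that is also a regular value of $\widehat f$.

Let $x\notin H$ be a critical point. In holomorphic coordinates centred at $x$, the quadratic part of $\rho_p$ is
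\[
\mathcal Q(v)=\re \beta(v)+|d\widehat f_x(v)|^2,
\]
with $\beta$ a complex quadratic form. Since $\mathcal Q(v)+\mathcal Q(iv)\geq0$, a negative definite subspace contains no complex line. Thus the index is at most $n$.

The space $T=\ker d\widehat f_x$ has complex dimension at least $n-g+1$, because $\xi\circ d\widehat f_x=0$ and $\xi\ne0$. On $T$ we have $\mathcal Q(iv)=-\mathcal Q(v)$. So if $P$ is a positive definite subspace, then $P\cap T$ contains no complex line, and $\dim_\RR(P\cap T)\le\dim_\C T$. Hence $P$ has real codimension at least $\dim_\C T$, and the index is at least $n-g+1\geq3$.

The function $\rho_p$ is proper and non-negative, and $\{\rho_p\le\varepsilon\}$ deformation retracts to $H$ for small $\varepsilon$. By Morse theory, $\widehat X$ is obtained from $H$ by attaching cells of the stated dimensions. In particular $\pi_0H\to\pi_0\widehat X$ is bijective. Thus $H$ is non-empty and $f$ is surjective. As $H$ is compact, $\widehat X$ has finitely many components, and their number is the index of $f_*\pi_1X$. Once $A$ has been replaced by the corresponding cover, which does not affect (N1), both $\widehat X$ and $H$ are connected and $\pi_1H\cong\pi_1\widehat X=\ker f_*$.
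\end{proof}

The finiteness properties of the kernel can be read off from known results.

\begin{proposition}\label{p:fin}
In Proposition \ref{p:lef}, suppose that $X$ is a ball quotient and that $f$ is non-degenerate. Then $\pi_1H$ is a projective group of type $\FF_{n-1}$ that is not of type $\FP_n(\QQ)$.
\end{proposition}

\begin{proof}
The fibre $H$ is a smooth subvariety of the projective manifold $X$, and $\widehat X$ is a classifying space for $\pi_1H$. If $g=1$, only $n$-cells are attached to the compact manifold $H$, so $\pi_1H$ is of type $\FF_{n-1}$.

For general $g$ we use the Bieri--Neumann--Strebel--Renz invariant $\Sigma^{n-1}$. If $\alpha$ is a holomorphic $1$-form with finitely many zeros on a closed aspherical K\"ahler manifold of dimension $n$, then $[\re\alpha]\in\Sigma^{n-1}$. This is \cite[Theorem 6]{LP1}, which builds on \cite{Sim}. Every non-zero character $\pi_1X\to\RR$ that vanishes on $\ker f_*$ has the form $[\re f^*\xi]$ with $\xi\neq 0$. By (N2), all such characters lie in $\Sigma^{n-1}(\pi_1X)$. This is the criterion of Bieri and Renz for $\ker f_*$ to be of type $\FF_{n-1}$ \cite{BR,Renz}.

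Finally, the $n$-th $\ell^2$-Betti number of $\pi_1X$ is non-zero \cite{Bor}. By a theorem of L\"uck, a group with this property has no epimorphism to $\ZZ^k$, $k\ge1$, whose kernel is of type $\FP_n(\QQ)$; see \cite[Theorem 3.3(4)]{Luc} and \cite[Proposition 14]{LMP}.
\end{proof}

\section{Non-degenerate maps on arithmetic ball quotients}

The group $\SU(V,h)$ is dense in $\SU(n,1)$ and commensurates its arithmetic subgroups. We use it to move an arbitrary map to a torus into general position. The following lemma is due to Eyssidieux \cite[Lemma 4.8]{Eys}, who states it in dimension two. We include a short proof.

\begin{lemma}\label{l:jets}
Let $F$ be an unbounded holomorphic function on $\BB^n$, let $\mathcal C<\PU(n,1)$ be a dense subgroup, let $x\in\BB^n$ and let $m\geq1$. Then the $m$-jets at $x$ of the functions $F\circ c-F(cx)$, $c\in\mathcal C$, span the space of $m$-jets of holomorphic functions vanishing at $x$.
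\end{lemma}

\begin{proof}
After conjugating by an automorphism of the ball, we may assume $x=0$. Let $J$ be the span. By continuity it contains the jet of $F\circ c-F(c0)$ for every $c\in\PU(n,1)$. This jet is defined for $c$ near the identity in $\mathrm{PGL}_{n+1}(\C)$, and depends holomorphically on $c$. As $\PU(n,1)$ is a real form of that group, all of these jets lie in $J$.

In particular, $J$ contains the jet of $z\mapsto F(b+Tz)-F(b)$ for small $b$ and for $T$ near the identity matrix. The jet is polynomial in $T$, so this holds for all matrices $T$. Let $F_{j,b}$ be the homogeneous term of degree $j$ in the Taylor series of $F$ at $b$. Scaling $T$ shows that $F_{j,b}\circ T\in J$ for $1\le j\le m$.

Since $F$ is unbounded it is not a polynomial, so for each $j$ there is a small $b$ with $F_{j,b}\ne0$. Taking $T$ of rank one, we find that $J$ contains $\ell^j$ for every linear form $\ell$. These powers span the homogeneous polynomials of degree $j$.
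\end{proof}

\begin{theorem}\label{t:generic}
Let $\G<\SU(V,h)$ be torsion-free and arithmetic. Let $A\ne0$ be an abelian variety, each of whose simple factors is isogenous to a factor of $\Alb(X_\G)$. Then there is a subgroup $\G'<\G$ of finite index and a non-degenerate map $f:X_{\G'}\to A$. If $\G$ is a congruence subgroup, then so is $\G'$.
\end{theorem}

\begin{proof}
Let $g=\dim A$.

\emph{Step 1: a large supply of maps.} The simple abelian subvarieties of $A$ generate it, and each is a quotient of $\Alb(X_\G)$. So for every $\xi\neq0$ there is a holomorphic map $X_\G\to A$ that pulls $\xi$ back to a non-zero form. Let $F:\BB^n\to\widetilde A$ be its lift. The function $\xi\circ F$ is non-constant and $X_\G$ is compact, so $\xi\circ F$ has a non-zero period and is unbounded. For $c\in\SU(V,h)$, the map $F\circ c$ descends to a map $X_{\G\cap c^{-1}\G c}\to A$.

By Lemma \ref{l:jets}, for each $(x,[\xi])\in\BB^n\times\PP(\widetilde A^*)$ there are finitely many such translates $F_i:\BB^n\to\widetilde A$ with the following property:
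\begin{itemize}
\item[$(*)$] the $g$-jets at $x$ of the forms $d(\xi\circ F_i)$ span the space of $g$-jets of closed holomorphic $1$-forms.
\end{itemize}
This is an open condition on $(x,[\xi])$. So one finite collection of translates satisfies $(*)$ for all $[\xi]$ and all $x$ in a compact fundamental domain of $\G$.

The collection descends to $X_{\G'}$, where $\G'\lhd\G$ is a suitable finite intersection of conjugates of $\G$ by elements of $\SU(V,h)$. If $\G$ is a congruence subgroup, so is $\G'$. Enlarge the collection by precomposing with coset representatives of $\G/\G'$. We obtain holomorphic maps $f_1,\dots,f_s$ from $X=X_{\G'}$ to $A$ such that the forms $f_i^*\xi$ satisfy $(*)$ for all $x\in X$ and all $\xi\neq0$.

For $a\in\C^s$ put $\omega_{a,\xi}=\sum_i a_if_i^*\xi$. If $a\in\ZZ^s$, then $\omega_{a,\xi}=f^*\xi$ for the map $f=\sum_i a_if_i$. As $\ZZ^s$ is Zariski dense in $\C^s$, it suffices to show that the family $\xi\mapsto\omega_{a,\xi}$ satisfies (N1) and (N2) for all $a$ outside a proper algebraic subset. All the objects involved are algebraic, since $X$ is projective.

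\emph{Step 2: condition} (N1). By $(*)$, the linear map $a\mapsto\omega_{a,\xi}(x)\in T_x^*X$ is onto for every $x$ and every $\xi\ne0$. So the section $(a,x,\xi)\mapsto\omega_{a,\xi}(x)$ is transverse to zero, and its zero set $S$ is a smooth variety. Condition (N1) holds for $a$ exactly when $a$ is a regular value of the projection $S\to\C^s$. The critical values lie in a proper algebraic subset, by generic smoothness.

\emph{Step 3: condition} (N2). Let $Z\subset\C^s$ be the set of those $a$ for which some $\omega_{a,\xi}$, $\xi\ne0$, has infinitely many zeros. It is Zariski closed, by the semicontinuity of fibre dimension and the compactness of $X$ and $\PP(\widetilde A^*)$. We show that it has measure zero.

Fix a finite atlas of $X$ that is closed under permuting coordinates. An infinite zero set contains a germ of a smooth curve. In one of the charts this germ has the form $t\mapsto x+(t,\phi(t))$, with $\phi$ taking values in $\C^{n-1}$ and $\phi(0)=0$. The triples consisting of $[\xi]$, $x$ and the $g$-jet of $\phi$ form a complex manifold of dimension
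\[
(g-1)+n+g(n-1)=n(g+1)-1 .
\]

Given such a triple, require that all $n$ coefficients of $\omega_{a,\xi}$ vanish along the curve modulo $t^{g+1}$. This imposes $n(g+1)$ linear conditions on $a$, which depend only on the $g$-jet of $\omega_{a,\xi}$ at $x$. They are independent by $(*)$. Indeed, take coordinates $(t,y_2,\dots,y_n)$ in which the curve is $y=0$. Along the curve, the closed form $d\big(u_1(t)+\sum_j y_ju_j(t)\big)$ equals $u_1'\,dt+\sum_j u_j\,dy_j$, and these coefficients are arbitrary.

For each chart, the solutions therefore form a vector bundle whose total space has dimension $s-1$. The images of these finitely many manifolds in $\C^s$ have measure zero, and they cover $Z$.
\end{proof}

\section{Ball quotients that map onto elliptic curves}

In this section we assume that $L$ contains an imaginary quadratic field $L_0=\QQ(i\sqrt\delta)$, where $\delta$ is a positive integer. Let $E_0=\C/\mathcal O_{L_0}$.

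\begin{theorem}\label{t:ell}
Every arithmetic subgroup of $\SU(V,h)$ has a torsion-free subgroup $\G$ of finite index for which there is a non-constant holomorphic map $X_\G\to E_0$.
\end{theorem}

\subsection{Passing to a non-compact quotient}

We use restriction of scalars. Let $W$ be $V$ regarded as a vector space over $L_0$, with the Hermitian form $h_W=\mathrm{Tr}_{L/L_0}\circ h$. Then $W\otimes_{L_0}\C$ is the orthogonal sum of the spaces $V\otimes_{L}\C$, taken over the embeddings of $L$ that extend the inclusion of $L_0$. There is one such embedding above each real place of $L^+$. Hence $h_W$ has signature $(N,1)$, where $N+1=(n+1)[L:L_0]$, and $N\geq 3$.

The indefinite summand gives an embedding $\BB^n\subset\BB^N$ that is equivariant for the inclusion $\SU(V,h)<\SU(W,h_W)$. We shall prove:

\begin{proposition}\label{p:picard}
There is an arithmetic subgroup $\Delta<\SU(W,h_W)$ and a non-constant holomorphic map $\Delta\backslash\BB^N\to E_0$.
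\end{proposition}

Theorem \ref{t:ell} follows from this. Let $\psi:\BB^N\to E_0$ be the lift of the map. Any two points of $\BB^N$ lie on a common translate of $\BB^n$, and $\SU(W,h_W)$ is dense in $\SU(N,1)$. So $\psi\circ c$ is non-constant on $\BB^n$ for some $c\in\SU(W,h_W)$. It is invariant under $c^{-1}\Delta c$, which meets each arithmetic subgroup of $\SU(V,h)$ in a subgroup of finite index.

\subsection{A theta series}

Following Shimura \cite{Shi}, we obtain a holomorphic $1$-form on the ball from the gradient of a Riemann theta function. We need an explicit formula, so we give the details.

Fix $a\in\QQ^m$. For $Z$ in the Siegel upper half-space of degree $m$, put
\[
G(Z)=\sum_{u\in a+\ZZ^m}e^{\pi i\,{}^tuZu}\,u\ \in\C^m .
\]
Differentiating the classical transformation formula for theta functions with characteristics \cite[Chapters II and V]{Igu} at the origin gives the following. There is a subgroup of finite index in $\mathrm{Sp}_{2m}(\ZZ)$ whose elements $\g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)$ satisfy
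\[
G(\g Z)=\kappa\,\det(M)^{1/2}\,M\,G(Z),\qquad M=CZ+D,
\]
where $\kappa$ is an eighth root of unity.

We restate this in terms of the Lagrangian subspace $\LL=\{(Zu,u):u\in\C^m\}$ of $\C^{2m}$. The matrix $M$ represents the map $\g:\LL\to\g\LL$, with $u$ as the coordinate on both spaces. So the vector $s(\LL)=(ZG(Z),G(Z))\in\LL$ satisfies
\begin{equation}\label{e:theta}
s(\g\LL)=\kappa\,\det(M)^{1/2}\,\g\, s(\LL).
\end{equation}

We apply this with $m=N+1$. The rational quadratic form $h_W(x,x)$ is indefinite and has at least five variables, so it is isotropic by Meyer's theorem. Split off a hyperbolic plane and diagonalise its complement. After rescaling coordinates by positive real numbers $r_j$, we can identify $W$ with
\[
L_0\oplus\Big(\bigoplus_{j=1}^{N-1}r_jL_0\Big)\oplus L_0\ \subset\ \C^{N+1}=\{x=(p,y,q)\}
\]
in such a way that $h_W(x,x')/\sqrt\delta=\langle x,\bar x'\rangle$. Here $\langle\ ,\ \rangle$ is the complex bilinear pairing
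\[
\langle x,\tilde x\rangle=y\cdot\tilde y+i(p\tilde q-q\tilde p),\qquad \tilde x=(\tilde p,\tilde y,\tilde q),
\]
and the dot denotes the standard bilinear product. The ball becomes
\[
\BB^N=\{z=(\tau,w,1): 2\im\tau>|w|^2\}.
\]
We write $\g\cdot z$ for the action of $\g\in\SU(N,1)$ on the ball, so that $\g z=j\,(\g\cdot z)$ for a scalar $j=j(\g,z)$.

The form $\sigma(x,x')=\im\langle x,\bar x'\rangle$ is symplectic, and it takes rational values on $W$. The real subspaces
\[
P=\{(p,y,0):y\in i\RR^{N-1}\},\qquad Q=\{(0,\eta,q):\eta\in\RR^{N-1}\}
\]
are complementary rational Lagrangians. Choose a lattice $\Lambda_0$ in $Q\cap W$, a non-zero vector $(0,\eta_0,0)\in Q\cap W$ and a positive integer $l$. Put $\Lambda=(0,\eta_0,0)+l\Lambda_0$ and
\begin{equation}\label{e:c}
c_0=2\sum_{(0,\eta,0)\in\Lambda}e^{-\pi|\eta|^2}\eta .
\end{equation}
As $l\to\infty$ this tends to $2e^{-\pi|\eta_0|^2}\eta_0$, so we can fix $l$ with $c_0\neq0$. A basis of $l\Lambda_0$ and the dual basis of $P$ form a rational symplectic basis, in which $\Lambda$ has the form $a+\ZZ^{m}$. Formula \eqref{e:theta} then holds for all $\g$ in some arithmetic subgroup $\Delta<\SU(W,h_W)$.

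Identify the complexification of the real space $\C^{N+1}$ with the space of pairs $(x,\tilde x)$, the real points being $(x,\bar x)$. Then $\g$ acts by $(\g,\bar\g)$, and
\[
\sigma\big((x,\tilde x),(x',\tilde x')\big)=\tfrac1{2i}\big(\langle x,\tilde x'\rangle-\langle x',\tilde x\rangle\big).
\]
The projection along $P$ is given by the coordinates $q$, $\tilde q$ and $\eta=(y+\tilde y)/2$. To $z\in\BB^N$ we attach the Lagrangian
\[
\LL_z=\C z\oplus z^0,\qquad z^0=\{\tilde x:\langle z,\tilde x\rangle=0\}.
\]
It satisfies $\g\LL_z=\LL_{\g\cdot z}$. The unique vector $v=(x,\tilde x)\in\LL_z$ above $u=(0,\eta,q)\in Q$ is given by
\begin{equation}\label{e:v}
x=qz,\qquad \tilde q=\bar q,\qquad \tilde y=2\eta-qw,\qquad\tilde p=\tau\bar q-i\,w\cdot\tilde y .
\end{equation}
Hence the quadratic form ${}^tuZu=\sigma(v,u)$ associated with $\LL_z$ is
\begin{equation}\label{e:Z}
Z_z[u]=\tau|q|^2+i\big(\eta\cdot\eta-2q\,w\cdot\eta+\tfrac12q^2\,w\cdot w\big).
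\end{equation}
Its imaginary part is $(\im\tau-\frac12|w|^2)|q|^2+|\eta-\re(qw)|^2$, which is positive definite. So $\LL_z$ is a point of the Siegel space.

Let $\tilde s(z)\in z^0$ be the second component of $s(\LL_z)$. We define a holomorphic $1$-form on $\BB^N$ by
\[
\omega=\langle dz,\tilde s(z)\rangle=\sum_{u=(0,\eta,q)\in\Lambda}e^{\pi iZ_z[u]}\big((2\eta-qw)\cdot dw+i\bar q\,d\tau\big).
\]

\begin{lemma}\label{l:inv}
The form $\omega$ is invariant under a subgroup of finite index in $\Delta$.
\end{lemma}

\begin{proof}
We claim that $\det M=j^2$ for the map $\g:\LL_z\to\LL_{\g\cdot z}$. By \eqref{e:v}, the coordinates $(q,\tilde q,\eta)$ and $(q,\tilde q,\tilde y)$ on $\LL_z$ differ by a transformation whose determinant does not depend on $z$. So we may compute with the latter. The map then splits into two blocks: multiplication by $j$ in the coordinate $q$, and $\bar\g:z^0\to(\g\cdot z)^0$ in the coordinates $(\tilde q,\tilde y)$.

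The functions $(\langle z,\tilde x\rangle,\tilde q,\tilde y)$ are coordinates on the space of all $\tilde x$. They differ from the standard coordinates by a transformation of constant determinant. Moreover $\langle\g\cdot z,\bar\g\tilde x\rangle=j^{-1}\langle z,\tilde x\rangle$. As $\det\bar\g=1$, the second block has determinant $j$. This proves the claim.

Now \eqref{e:theta} gives $\tilde s(\g\cdot z)=\kappa j\,\bar\g\tilde s(z)$, with $\kappa$ a constant eighth root of unity. We also have $d(\g\cdot z)=j^{-1}\g\,dz+d(j^{-1})\,\g z$ and $\langle z,\tilde s(z)\rangle=0$. Therefore $\g^*\omega=\kappa\,\omega$. The orbit of $\omega$ is thus finite, and its stabiliser has finite index.
\end{proof}

\subsection{Periods at a cusp}

\begin{proof}[Proof of Proposition \ref{p:picard}]
Shrink $\Delta$ so that it is neat and preserves $\omega$. By \eqref{e:Z},
\[
dZ_z[u]=-iq\big((2\eta-qw)\cdot dw+i\bar q\,d\tau\big).
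\]
Hence $\omega=dF$, where $c_0$ is as in \eqref{e:c} and
\[
F(z)=c_0\cdot w+\sum_{u\in\Lambda,\ q\neq0}\frac{e^{\pi iZ_z[u]}}{\pi q}.
\]
So $\chi(\g)=F(\g\cdot z)-F(z)$ is independent of $z$, and it defines a homomorphism $\chi:\Delta\to\C$.

The unipotent radical $U$ of the stabiliser of the cusp $(1,0,0)$ consists of the maps
\[
(\tau,w)\mapsto\big(\tau+i\,w\cdot\bar b+\tfrac i2|b|^2+t,\ w+b\big),\qquad b\in\C^{N-1},\ t\in\RR .
\]
The vectors $b$ that come from $\Delta\cap U$ form a lattice $B\subset\C^{N-1}$. It lies in $\bigoplus_j r_jL_0$, because $\Delta$ preserves $W$. Thus $T=\C^{N-1}/B$ is isogenous to $E_0^{N-1}$. When $w$ is fixed and $\im\tau\to\infty$, the series in $F$ tends to $0$. So $\chi(\g)=c_0\cdot b$ for $\g\in\Delta\cap U$, and $\chi$ is non-trivial on this group.

Let $Y$ be the toroidal compactification of $\Delta\backslash\BB^N$ \cite{AMRT,Mok}. It is a smooth projective variety, obtained by adding one abelian variety at each cusp, and $T$ is the one added at $(1,0,0)$. The group $\pi_1Y$ is the quotient of $\Delta$ by the normal subgroup generated by the centres of the cusp groups. The map $\pi_1T\to\pi_1Y$ is induced by the inclusion of $\Delta\cap U$.

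Each cusp group is a lattice in a Heisenberg group, so its commutator subgroup has finite index in its centre. Hence $\chi$ descends to $\pi_1Y$, and it is non-trivial on $\pi_1T$. It follows that $T\to\Alb(Y)$ is non-constant. Its image is a translate of a non-zero quotient of $T$, and such a quotient is isogenous to a power of $E_0$. By Poincar\'e's reducibility theorem there is a surjective homomorphism $\Alb(Y)\to E_0$. Composing it with the Albanese map gives the required map.
\end{proof}

\section{Construction of the K\"ahler groups}

\subsection{Pencils over elliptic curves}

\begin{theorem}\label{t:pencil}
Suppose that $n=r\geq3$ and that $L$ contains an imaginary quadratic field. Then every arithmetic subgroup of $\SU(V,h)$ has a torsion-free subgroup $\G$ of finite index such that $X=X_\G$ maps holomorphically onto an elliptic curve, with non-degenerate critical points and connected generic fibre, and with properties {\rm(1)} and {\rm(2)} of Theorem \ref{t:main}.
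\end{theorem}

\begin{proof}
By Theorem \ref{t:ell}, the curve $E_0$ is a factor of the Albanese variety of a finite cover. By Theorem \ref{t:generic}, a further finite cover $X$ has a non-degenerate map to $E_0$. Now apply Propositions \ref{p:lef} and \ref{p:fin} with $g=1$. The group $\pi_1X$ is torsion-free and hyperbolic because $X$ is closed and negatively curved.
\end{proof}

\begin{example}\label{ex}
For each prime $p$ and each $r\geq3$, the theorem applies to $L=\QQ(\sqrt p,i)$ with the form $|x_1|^2+\dots+|x_r|^2-\sqrt p\,|x_{r+1}|^2$.
\end{example}

\subsection{Arbitrary CM fields}

To treat all fields we need to know which abelian varieties are available.

\begin{theorem}[Liu \cite{Liu}]\label{t:liu}
Let $n\geq2$. As $\G$ ranges over the torsion-free congruence subgroups of $\SU(V,h)$, the dimensions of the simple factors of $\Alb(X_\G)$ are precisely the numbers $\frac12[L_\Phi:\QQ]$, where $\Phi$ is a CM type of $L$.
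\end{theorem}

We explain how this is read off from \cite[Theorem 4.18 and Corollary 4.20]{Liu}. Up to congruence covers, the $X_\G$ are the connected components of the Shimura varieties of $\mathrm U(V,h)$. Liu shows that the Albanese variety at level $U$ is isogenous to $\prod_\mu A_\mu^{d(\mu,U)}$, where $\mu$ runs over the Galois orbits of conjugate symplectic automorphic characters of $L$ of weight one. The infinity type of $\mu$ is given by a CM type $\Phi_\mu$, and every CM type arises. Over $\C$, the variety $A_\mu$ is isogenous to a power of a simple abelian variety with complex multiplication by the reflex field of $\Phi_\mu$ \cite[\S4.1]{Liu}. Finally, $d(\mu,U)$ is the dimension of the space of $U$-fixed vectors in a non-zero smooth representation, so it is positive for small $U$.

We also need a theorem of Carlson and Toledo \cite[\S7]{CT}, which rests on work of Siu and Sampson. It states that a continuous map from a compact K\"ahler manifold to a compact ball quotient is homotopic to a holomorphic map, to an antiholomorphic map, or to a map that factors through a circle or a closed Riemann surface. With the last part of the next proof, compare \cite[\S5.2]{LP2}.

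\begin{proof}[Proof of Theorem \ref{t:class}]
Assume (3). The Albanese variety of a finite cover surjects onto that of the base. So by Theorem \ref{t:liu}, a single congruence subgroup of $\G$ has an Albanese variety with simple factors of all the dimensions $\frac12[L_\Phi:\QQ]$. Take a product $A$ of such factors, with repetitions, of dimension $g=k/2\le n-2$. Theorem \ref{t:generic} gives a non-degenerate map from a congruence cover to $A$. Propositions \ref{p:lef} and \ref{p:fin} then give (2).

It is clear that (2) implies (1).

Assume (1). Let $K$ be the kernel of $\G'\to\ZZ^k$, and let $M$ be a compact K\"ahler manifold with $\pi_1M=K$. Choose a map $\varphi:M\to X_{\G'}$ that induces the inclusion. If $\varphi$ factored up to homotopy through a circle or a Riemann surface, then $K$ would have cohomological dimension at most $2$. This would give
\[
2n=\operatorname{cd}\G'\le 2+k\le 2n-2,
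\]
which is absurd. So, after conjugating the complex structure of $M$ if necessary, we may take $\varphi$ to be holomorphic.

Let $A$ be the cokernel of $\Alb(M)\to\Alb(X_{\G'})$. Then $H^1(A;\QQ)$ is the space of homomorphisms $\G'\to\QQ$ that vanish on $K$, so $2\dim A=k$. The simple factors of $A$ are isogenous to factors of $\Alb(X_{\G'})$, and (3) follows from Theorem \ref{t:liu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fields}]
The degree $[L_\Phi:\QQ]$ is the size of the orbit of $\Phi$ under $\Aut(\C)$. This orbit contains $\Phi$ and $\overline\Phi$. If $L_0\subset L$ is imaginary quadratic, the embeddings that extend the inclusion of $L_0$ form a CM type with reflex field $L_0$.

Conversely, suppose that the orbit is $\{\Phi,\overline\Phi\}$, so that $L_\Phi$ is imaginary quadratic. The inclusion $L\subset\C$ belongs to exactly one of the two types, so $\Aut(\C/L)$ fixes both of them. Hence $L_\Phi\subset L$. This proves the first assertion.

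There are $2^d$ CM types. So if $n\ge2^{d-1}+2$, any $\Phi$ satisfies $[L_\Phi:\QQ]\le2^d\le 2n-4$, and Theorem \ref{t:class} applies with $k=[L_\Phi:\QQ]$. Intersect the resulting kernel with the given arithmetic subgroup. This is a passage to finite index, which preserves the K\"ahler property and the finiteness type.
\end{proof}

For example, all reflex fields of $L=\QQ(e^{2\pi i/5})$ have degree $4$. For this field, no congruence subgroup in dimension $n\geq 3$ maps onto $\ZZ^2$ with K\"ahler kernel, but some do map onto $\ZZ^4$ with K\"ahler kernel as soon as $n\geq4$.

\section{Direct products and commensurability}

Throughout this section, $K=\pi_1H\lhd\G=\pi_1X$ is a group from Theorem \ref{t:pencil}, and $K_0<K$ is a subgroup of finite index.

\begin{lemma}\label{l:top}
A subgroup $S<K$ has finite index if and only if $H_{2r-2}(S;\QQ)\neq0$.
\end{lemma}

\begin{proof}
The K\"ahler manifold $S\backslash\BB^r$ is a classifying space for $S$. By Proposition \ref{p:lef}, it is obtained up to homotopy by attaching $r$-cells to the connected cover $H_S$ of $H$ that corresponds to $S$. If the index is finite, then $H_S$ is a compact complex submanifold of real dimension $2r-2$, so its homology class is non-zero. If the index is infinite, then $H_S$ is non-compact and $H_{2r-2}(H_S;\QQ)=0$. Attaching $r$-cells does not change this, since $r<2r-2$.
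\end{proof}

\begin{proposition}\label{p:prod}
If $K_0$ embeds in a direct product of finitely many groups, then it embeds in one of the factors. It does not embed in the fundamental group of a closed aspherical manifold of real dimension at most $4$.
\end{proposition}

\begin{proof}
Two non-trivial normal subgroups of $K_0$ intersect non-trivially. Otherwise they would commute, and the torsion-free hyperbolic group $\G$ would contain $\ZZ^2$. So the kernels of the projections to the factors cannot all be non-trivial.

If $K_0$ embedded in the fundamental group of such a manifold, the corresponding cover would have non-zero homology in degree $2r-2\geq4$, by Lemma \ref{l:top}. The cover would then be compact, and $K_0$ would be of type $\FF_\infty$. This contradicts Theorem \ref{t:pencil}.
\end{proof}

Next we show that $K$ determines its ambient lattice up to commensurability. We use a standard consequence of the Bestvina--Paulin method and the Rips machine; see \cite{BF} and \cite[\S7]{Bes}. If a non-cyclic finitely presented group has infinitely many pairwise non-conjugate embeddings in a torsion-free hyperbolic group, then it splits non-trivially over a trivial or infinite cyclic subgroup.

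\begin{proposition}\label{p:aut}
The group $\Aut(K_0)$ is commensurable with $\G$.
\end{proposition}

\begin{proof}
In a non-trivial splitting of $K_0$ over a trivial or cyclic group, the vertex groups would have infinite index. As $2r-3\geq3$, Lemma \ref{l:top} and the Mayer--Vietoris sequence would give $H_{2r-2}(K_0;\QQ)=0$, which contradicts the same lemma. So there are only finitely many conjugacy classes of embeddings $K_0\to\G$.

The group $\Aut(K_0)$ acts on this finite set by precomposition. The stabiliser of the class of the inclusion is the image of the normaliser $N_\G(K_0)$. The normaliser injects into $\Aut(K_0)$, because non-cyclic subgroups of $\G$ have trivial centralisers. It has finite index in $\G$, because $K$ is normal in $\G$ and, being finitely generated, has only finitely many subgroups of each index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:pencil}, applied to Example \ref{ex}, gives the map $f$ and assertions (1) and (2). Proposition \ref{p:prod} gives (3).

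Suppose that the groups obtained from primes $p$ and $p'$ are commensurable. By Proposition \ref{p:aut}, so are the ambient lattices. By Mostow rigidity, these lattices then have subgroups of finite index that differ by an automorphism of $\PU(r,1)$. The field generated by the traces of such a subgroup in the adjoint representation is $L^+$. Thus $\QQ(\sqrt p)=\QQ(\sqrt{p'})$, and $p=p'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCKT} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick and D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Bes} M. Bestvina, \emph{$\RR$-trees in topology, geometry, and group theory}, Handbook of geometric topology, North-Holland, 2002, 55--91.

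\bibitem{BF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995), 287--321.

\bibitem{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988), 464--497.

\bibitem{BMP} I. Biswas, M. Mj and D. Pancholi, \emph{Homotopical height}, Internat. J. Math. 25 (2014), 1450123.

\bibitem{Bor} A. Borel, \emph{The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95--105.

\bibitem{Bra} N. Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. 60 (1999), 461--480.

\bibitem{BL} M. R. Bridson and C. Llosa Isenrich, \emph{Kodaira fibrations, K\"ahler groups, and finiteness properties}, Trans. Amer. Math. Soc. 372 (2019), 5869--5890.

\bibitem{CT} J. A. Carlson and D. Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES 69 (1989), 173--201.

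\bibitem{DPS} A. Dimca, \c S. Papadima and A. I. Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. 629 (2009), 89--105.

\bibitem{Eys} P. Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, arXiv:1805.00767.

\bibitem{Igu} J. Igusa, \emph{Theta functions}, Grundlehren Math. Wiss. 194, Springer, 1972.

\bibitem{Kaz} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977), 235--248.

\bibitem{Liu} Y. Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula} (with an appendix by C. Li and Y. Zhu), Camb. J. Math. 9 (2021), 1--147; arXiv:2102.11518.

\bibitem{Llo1} C. Llosa Isenrich, \emph{Branched covers of elliptic curves and K\"ahler groups with exotic finiteness properties}, Ann. Inst. Fourier 69 (2019), 335--363.

\bibitem{Llo2} C. Llosa Isenrich, \emph{K\"ahler groups and subdirect products of surface groups}, Geom. Topol. 24 (2020), 971--1017.

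\bibitem{LMP} C. Llosa Isenrich, B. Martelli and P. Py, \emph{Hyperbolic groups containing subgroups of type $\FF_3$ not $\FF_4$}, J. Differential Geom. 127 (2024).

\bibitem{LP1} C. Llosa Isenrich and P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. 235 (2024), 233--254; arXiv:2204.05788.

\bibitem{LP2} C. Llosa Isenrich and P. Py, \emph{Groups with exotic finiteness properties from complex Morse theory}, J. Topol. 18 (2025), e70013; arXiv:2310.04073.

\bibitem{Luc} W. L\"uck, \emph{Dimension theory of arbitrary modules over finite von Neumann algebras and $L^2$-Betti numbers II}, J. Reine Angew. Math. 496 (1998), 213--236.

\bibitem{Mok} N. Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012, 331--354.

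\bibitem{MR} V. K. Murty and D. Ramakrishnan, \emph{The Albanese of unitary Shimura varieties}, The zeta functions of Picard modular surfaces, Univ. Montr\'eal, 1992, 445--464.

\bibitem{NP} F. Nicol\'as and P. Py, \emph{Irrational pencils and Betti numbers}, Ann. Fac. Sci. Toulouse Math. 32 (2023), 55--67.

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt, 1988.

\bibitem{Shi} G. Shimura, \emph{Automorphic forms and the periods of abelian varieties}, J. Math. Soc. Japan 31 (1979), 561--592.

\bibitem{Sim} C. Simpson, \emph{Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. 87 (1993), 99--113.

\end{thebibliography}

\end{document}
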